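\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Harm}{\operatorname{Harm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{Nonexistence of nearly tight systems of lines with many angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the unit vectors on a system of lines in $\R^n$ have $s$ inner products other than $\pm1$, then the system has at most $\binom{n+s-1}{s}$ lines, and equality gives a tight spherical $(2s+1)$-design.
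We prove that for $s\ge 100$ and all large $n$ this absolute bound is missed by at least $n^{s-10\sqrt{s}}$, whatever the angles are.
A larger system would produce a rational approximation to the square of a zero of a Gegenbauer polynomial, and Schmidt's subspace theorem excludes such approximations.
\end{abstract}

\maketitle

\section{Introduction}

We improve the absolute bound for systems of real lines with many angles (Theorem \ref{thm:main}).
The result is a quantitative form of the nonexistence of tight spherical designs of large odd strength.

We represent a finite system of lines through the origin of $\R^n$ by a subset $X$ of the unit sphere $S^{n-1}$ which contains one vector from each line, and we put
\[
A(X):=\{\pm\langle \x,\y\rangle \mid \x,\y\in X,\ \x\neq\y\}\subset(-1,1).
\]
We say that $X$ is \emph{a line system with $s$ inner products} if $|A(X)|=s$.
Thus a system with $e$ angles has $s=2e-1$ if one of them is a right angle, and $s=2e$ otherwise.
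Delsarte--Goethals--Seidel \cite{DGS75,DGS77} proved the \emph{absolute bound}
\begin{equation}\label{eq:abs}
|X|\le M_s(n):=\binom{n+s-1}{s},
\end{equation}
and showed that equality holds exactly when $X\cup(-X)$ is a tight spherical $(2s+1)$-design.
The case $s=2$ is Gerzon's bound for equiangular lines.

By Bannai--Damerell \cite{BD80}, equality in \eqref{eq:abs} with $n\ge3$ and $s\ge4$ occurs only for $(n,s)=(24,5)$.
In the other cases their theorem lowers the bound by one.
For tight designs of harmonic index $4$, Okuda--Yu \cite{OY16} obtained nonexistence with a wide margin: the equiangular system attached to such a design would be about three times as large as their relative bound allows.
Our concern is the margin by which \eqref{eq:abs} is missed.
For $s\ge 4$ we have found no estimate in the literature which holds for arbitrary angles and goes beyond that of Bannai--Damerell.
We prove the following.

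\begin{thm}\label{thm:main}
For each $s\ge100$ there is an integer $n_0(s)$ such that every line system $X$ in $\R^n$ with $s$ inner products and $n\ge n_0(s)$ satisfies
\[
|X|\le \binom{n+s-1}{s}-n^{\,s-10\sqrt{s}} .
\]
\end{thm}

Since $M_s(n)\sim n^s/s!$, the margin is at least $M_s(n)^{1-10/\sqrt s}$ for large $n$.
No margin can exceed $M_s(n)$, so this exponent is asymptotically best possible as $s\to\infty$.

The theorem has three limitations.
It does not improve the leading term of \eqref{eq:abs}.
The number $n_0(s)$ is ineffective.
Finally, it says nothing for small $s$.
In particular we do not settle the existence of tight $5$- and $7$-designs ($s=2,3$), which remains the principal open problem on \eqref{eq:abs}; see \cite{BMV,NV,Xu} for the known exclusions.

In Section \ref{sec:main} we state a rigidity theorem for nearly tight line systems and a Diophantine theorem, and we deduce Theorem \ref{thm:main} from them.
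The two theorems are proved in Sections \ref{sec:rigid} and \ref{sec:dioph}.

\section{Main results}\label{sec:main}

We first recall what is known near equality in \eqref{eq:abs}.
For $s=2$ the angle of a tight system is determined by $n$, and an integrality condition confines $n$ to a sparse set \cite{LS73}.
Glazyrin--Yu \cite{GY18} lowered Gerzon's bound in the dimensions outside this set.
Djaljapayan--Liao--Yu \cite{DLY} recently proved that for $n\ge7$ the maximum number of equiangular lines is either $M_2(n)$ or at most $(n^2-5)/2$.
For general $s$, Nozaki--Shinohara \cite{NS10} lowered the absolute bound for few-distance sets when a Gegenbauer coefficient of the annihilator polynomial is nonpositive.
That condition is a restriction on the angles.
On the side of designs, Glazyrin--Nozaki \cite{GN} study sets which exceed the tight size by one point.

To state our results we define
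\[
R_\tau(v):=\sum_{i=0}^{\lfloor s/2\rfloor}\frac{(-1)^i\,s!}{2^i\,i!\,(s-2i)!}\cdot
\frac{v^{s-2i}}{\prod_{l=1}^{i}\bigl(1+2(s-l)\tau\bigr)} .
\]
Then $R_0=\He_s$ is the monic Hermite polynomial, and $R_{1/n}(\sqrt n\,u)$ is a multiple of the Gegenbauer polynomial $C_s^{n/2}(u)$.
The zeros of $C_s^{n/2}$ are the inner products of a tight system.
For example, the positive zero is $\sqrt{1/(n+2)}$ for $s=2$, and for $s=3$ it is the cosine $\sqrt{3/(n+4)}$ treated in \cite{OY16}.

For small real $\tau$ let $z(\tau)$ be the square of the largest zero of $R_\tau$.
The zeros of $\He_s$ are real and simple.
Hence, by the implicit function theorem, $z(\tau)$ is a convergent power series with real algebraic coefficients.

Our first result shows that a nearly tight system has almost the same angles as a tight one, and that its largest inner product has a square of small height.

\begin{thm}\label{thm:rigid}
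Let $s\ge m\ge15$ be integers and put $r:=\lfloor (m-7)/8\rfloor$.
There is a constant $C=C(s)$ with the following property.
Let $n\ge C$, let $X$ be a line system in $\R^n$ with $s$ inner products such that
\[
|X|\ge M_s(n)-n^{s-m},
\]
and put $\alpha:=\max A(X)$. Then the following hold.
\begin{enumerate}
\item The polynomial $\prod_{a\in A(X)}(u-a)$ differs from the monic multiple of $C^{n/2}_s(u)$ by a polynomial of degree at most $s-m+2$.
\item $|n\alpha^2-z(1/n)|\le Cn^{-m}$.
\item $\alpha^2$ is a rational number with denominator at most $Cn^{2s/r}$.
\end{enumerate}
\end{thm}

The second result shows that (2) and (3) are incompatible when $m$ is large.
Roth's theorem does not apply directly, because the number to be approximated moves with $n$.

\begin{thm}\label{thm:dioph}
Let $z(\tau)$ be a convergent power series with real algebraic coefficients such that $z(0)$ has degree at least $3$ over $\Q$.
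Let $C,K>0$, and let $m>9K/2$ be an integer.
Then for all sufficiently large integers $n$ there is no rational number $\beta$ with denominator at most $Cn^K$ such that
\[
|n\beta-z(1/n)|\le Cn^{-m}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m:=\lfloor10\sqrt s\rfloor$. Then $100\le m\le s$ and $r\ge(m-14)/8$, so
\[
8mr\ge(10\sqrt s-1)(10\sqrt s-15)>72s .
\]
Thus $m>9K/2$ for $K:=2s/r$.
By Schur \cite{Sch29,Sch31}, the polynomial $\He_s(v)$ for even $s\ge100$, and $\He_s(v)/v$ for odd $s\ge100$, is irreducible over $\Q$.
Hence $z(0)$ has degree $\lfloor s/2\rfloor\ge3$.
Theorems \ref{thm:rigid} and \ref{thm:dioph}, with $\beta=\alpha^2$, now show that $|X|<M_s(n)-n^{s-m}$ for all large $n$.
Since $m\le10\sqrt s$, the theorem follows.
\end{proof}

The proof of Theorem \ref{thm:rigid} starts from the polynomial proof of \eqref{eq:abs}, see \cite{DGS75,Koo76}.
The use of eigenvalues of large multiplicity to obtain integers goes back to Neumann (see \cite{LS73}) and Larman--Rogers--Seidel \cite{LRS}, and was extended to many distances by Nozaki \cite{Noz11}.
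His argument gives the integer $\theta_s$ of Lemma \ref{lem:eig}.
A tight design has one such eigenvalue for each harmonic degree of the same parity as $s$, and Bannai--Damerell \cite{BD79,BD80} exploit the arithmetic of the resulting association scheme.
Our point is that about $m/2$ of these eigenvalues survive exactly when $X$ is only nearly tight, although no association scheme is available.
For $s=2$, a residual moment tensor of small rank, like the tensor $T_s$ below, is the main tool of \cite{DLY}.
Theorem \ref{thm:dioph} is proved by filtering a space of polynomials by the order of vanishing, a method due to Faltings--W\"ustholz \cite{FW} and Corvaja--Zannier \cite{CZ}; compare also McKinnon--Roth \cite{MR}.

\section{Proof of the rigidity theorem}\label{sec:rigid}

Throughout this section $X$ is as in Theorem \ref{thm:rigid} and $n$ is large in terms of $s$.
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with $s$ fixed, and they are uniform in $X$.
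For a symmetric matrix we write $\|\cdot\|_2$ for the Frobenius norm and $\|\cdot\|_1$ for the trace norm.

Let $\sigma$ be the invariant probability measure on $S^{n-1}$.
For functions $g,g'$ on the sphere we put
\[
(g,g'):=\int gg'\,d\sigma,\qquad S(g):=\sum_{\x\in X}g(\x).
\]
Let $\Harm_j$ be the space of spherical harmonics of degree $j$ and $h_j\sim n^j/j!$ its dimension.
Let $G_j$ be the polynomial such that $G_j(\langle\x,\y\rangle)$ is the reproducing kernel of $\Harm_j$, so that $G_j(1)=h_j$.
We put
\[
J:=\{j\mid 0\le j\le s,\ j\equiv s \bmod 2\},\qquad \mathcal P:=\bigoplus_{j\in J}\Harm_j .
\]
The space $\mathcal P$ consists of the restrictions of the forms of degree $s$, and has dimension $M_s(n)$.
We use the following standard properties (see \cite{DGS77,Sze}).

\begin{fact}\label{fact:geg}
Put $P_j:=G_j/h_j$ and $p_j(v):=h_j^{-1/2}G_j(v/\sqrt n)$.
\begin{enumerate}
\item $(n+2j-2)\,uP_j=(n+j-2)P_{j+1}+jP_{j-1}$.
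\item The coefficient of $G_j$ in a polynomial $U$ is $\int U(x_1)P_j(x_1)\,d\sigma(\x)$.
\item $\sum_{j\in J}G_j=C_s^{n/2}$.
\item The $p_j$ are orthonormal for the distribution of $\sqrt n\,x_1$, and $p_j\to\He_j/\sqrt{j!}$ coefficientwise.
\item $p_jp_l=\sum_i\lambda_{jl}^ip_i$, where $i$ runs over $|j-l|,|j-l|+2,\dots,j+l$. Each of these $\lambda_{jl}^i$ tends to a positive limit, and $\lambda^0_{jj}=1$.
\end{enumerate}
\end{fact}

We write $N:=|X|$ and $k:=M_s(n)-N\le n^{s-m}$.
Since $A(X)=-A(X)$, we can expand
\[
F(u):=\prod_{a\in A(X)}\frac{u-a}{1-a}=\sum_{j\in J}f_jG_j(u).
\]
We make no assumption on the signs of the $f_j$.

\begin{lem}\label{lem:K}
Let $j\in J$ with $h_j>k$.
Then $f_j>0$, and there is a subspace $K_j\subset\Harm_j$ of codimension at most $k$ such that
\[
S(gg')=f_j^{-1}(g,g')\qquad\text{for all } g\in K_j,\ g'\in\mathcal P.
\]
\end{lem}

\begin{proof}
For $\x\in X$ put $F_\x:=F(\langle\x,\cdot\rangle)\in\mathcal P$.
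This function is $1$ at $\x$ and $0$ at the other points of $X$.
Hence the span $W$ of the $F_\x$ has dimension $N$, and $g=\sum_{\x\in X}g(\x)F_\x$ for $g\in W$.
It follows that
\begin{equation}\label{eq:W}
(g,g')=f_l\,S(gg')\qquad (g\in W,\ g'\in\Harm_l,\ l\in J).
\end{equation}
Let $Z$ be the sum of the $\Harm_l$ with $l\in J$ and $f_l=0$.
Then $W$ lies in the orthogonal complement of $Z$ in $\mathcal P$, and has codimension $k-\dim Z$ there.
In particular $\dim Z\le k$, so $f_j\ne0$.
The space
\[
K_j:=\{g\in W\cap\Harm_j\mid S(gg')=0\text{ for all }g'\in Z\}
\]
has codimension at most $(k-\dim Z)+\dim Z=k$ in $\Harm_j$.
It has the required property by \eqref{eq:W}.
Taking $g'=g\ne0$ gives $f_j>0$.
\end{proof}

\begin{lem}\label{lem:equal}
If $j,j-2\in J$ and $h_{j-2}>(n^2+1)k$, then $f_j=f_{j-2}$.
\end{lem}

\begin{proof}
For $g\in\Harm_{j-2}$ and $1\le a,b\le n$, let $g_{ab}$ be the orthogonal projection of $x_ax_bg\in\mathcal P$ to $\Harm_j$.
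Then
\[
\sum_{a,b}x_ax_b\,g_{ab}(\x)=\int\langle\x,\y\rangle^2G_j(\langle\x,\y\rangle)\,g(\y)\,d\sigma(\y)=\gamma\,g(\x),
\]
where $\gamma$ is the coefficient of $G_{j-2}$ in $u^2G_j$.
It is positive by Fact \ref{fact:geg}(1).
By counting dimensions we find $g\ne0$ in $K_{j-2}$ such that $g_{ab}\in K_j$ for all $a,b$.
Lemma \ref{lem:K} gives
\begin{align*}
\gamma f_{j-2}^{-1}(g,g)=\gamma S(g^2)&=\sum_{a,b}S(g_{ab}\cdot x_ax_bg)\\
&=f_j^{-1}\sum_{a,b}(g_{ab},x_ax_bg)=\gamma f_j^{-1}(g,g).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} (1)]
Put
\[
J^+:=\{j\in J\mid j\ge s-m+3\}.
\]
For $j\in J^+$ we have $h_j>(n^2+1)k$.
So the $f_j$ with $j\in J^+$ have a common positive value, which we denote by $1/c$.
By Fact \ref{fact:geg}(3), the degree of $cF-C_s^{n/2}$ is at most $s-m+2$.
\end{proof}

We record for later use that $\mathcal K:=\bigoplus_{j\in J^+}K_j$ has codimension $O(n^{s-m+2})$ in $\mathcal P$, and that
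\begin{equation}\label{eq:K}
S(gg')=c\,(g,g')\qquad(g\in\mathcal K,\ g'\in\mathcal P).
\end{equation}

We next control the lower coefficients of $F$. Put
\[
\Phi(v):=c\,h_s^{-1/2}F(v/\sqrt n)=\sum_{j\in J}\phi_jp_j(v),\qquad \psi_j:=\sqrt{h_j/h_s}.
\]
Then $\phi_j=\psi_j$ for $j\in J^+$, and $\sum_{j\in J}\psi_jp_j$ is a multiple of $R_{1/n}$.
Since $s,s-2\in J^+$, the coefficients of $v^s$ and $v^{s-2}$ in $\Phi$ tend to those of $\He_s/\sqrt{s!}$.
The zeros of $\Phi$ are the real numbers $\sqrt n\,a$ with $a\in A(X)$, and the sum of their squares is therefore bounded.
Consequently
\begin{equation}\label{eq:small}
A(X)\subset\bigl[-O(n^{-1/2}),\,O(n^{-1/2})\bigr],\qquad \phi_j=O(1),\qquad c=O(n^s),
\end{equation}
where the last estimate follows from $c=h_s^{1/2}\Phi(\sqrt n)$.

For $0\le j\le s$, let $Y_j$ be the $N\times h_j$ matrix of the values on $X$ of an orthonormal basis of $\Harm_j$.
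We put $B_j:=Y_j^{\mathsf T}Y_j$ and $E_j:=Y_jY_j^{\mathsf T}$.
Thus $E_j=(G_j(\langle\x,\y\rangle))_{\x,\y\in X}$ and $\tr B_j=Nh_j$.

\begin{lem}\label{lem:trace}
We have $c/N=1+o(1)$, and $\|B_j-NI\|_1=O(Nh_jn^{1-m/2})$ for $0\le j\le s$.
\end{lem}

\begin{proof}
Consider the symmetric operator
\[
T_j:=\sum_{\x\in X}\x^{\otimes j}(\x^{\otimes j})^{\mathsf T}-c\int\x^{\otimes j}(\x^{\otimes j})^{\mathsf T}d\sigma(\x)
\]
on $(\R^n)^{\otimes j}$.
For a tensor $U$ put $\widehat U(\x):=\langle U,\x^{\otimes j}\rangle$.
Then $\langle U,T_jU'\rangle=S(\widehat U\widehat{U'})-c(\widehat U,\widehat{U'})$.
By \eqref{eq:K}, the rank of $T_s$ is $O(n^{s-m+2})$.
The squared Frobenius norms of the two terms of $T_s$ are
\[
\sum_{\x,\y\in X}\langle\x,\y\rangle^{2s}\qquad\text{and}\qquad c^2\int x_1^{2s}\,d\sigma ,
\]
and both are $O(n^s)$ by \eqref{eq:small}.
Hence
\[
\|T_s\|_1\le(\operatorname{rank}T_s)^{1/2}\|T_s\|_2=O(n^{s+1-m/2}).
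\]
The operator $T_{j-1}$ is a partial trace of $T_j$, and partial traces do not increase the trace norm.
So $\|T_j\|_1=O(Nn^{1-m/2})$ for all $j\le s$.
For $j=0$ this reads $|N-c|=O(Nn^{1-m/2})$.

The map $U\mapsto\widehat U$ identifies the traceless symmetric tensors with $\Harm_j$, and for such tensors
\[
\|U\|^2=\frac{n(n+2)\cdots(n+2j-2)}{j!}\,(\widehat U,\widehat U).
\]
Thus $B_j-cI$ is a compression of $T_j$ multiplied by a scalar of size $O(h_j)$.
The lemma follows.
\end{proof}

For a polynomial $p$ we define
\[
\E(p):=N^{-2}\sum_{\x,\y\in X}p\bigl(\sqrt n\,\langle\x,\y\rangle\bigr),\qquad \eta_i:=\E(p_i).
\]
Then $\eta_0=1$, and $\eta_i\ge0$ because $G_i$ is a positive semidefinite kernel.
For $j,l\le s$ we have
\begin{equation}\label{eq:EE}
\tr(E_jE_l)=N^2\sqrt{h_jh_l}\;\E(p_jp_l),\qquad \|B_j-NI\|_2^2=N^2h_j\bigl(\E(p_j^2)-1\bigr).
\end{equation}

\begin{lem}\label{lem:eta}
$\eta_{2i}=o(1)$ for $1\le i\le s-1$.
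\end{lem}

\begin{proof}
Let $0\le j\le s-2$, and assume that $\eta_2,\dots,\eta_{2j}$ are $o(1)$; for $j=0$ nothing is assumed.
We show that $\eta_{2j+2}=o(1)$.

By Fact \ref{fact:geg}(5) we have $\E(p_j^2)=1+o(1)$.
Let $\Pi$ be the orthogonal projection onto the column space of $Y_j$.
The matrices $E_j$ and $B_j$ have the same nonzero eigenvalues, so \eqref{eq:EE} gives
\[
\|E_j-N\Pi\|_2\le\|B_j-NI\|_2=o\bigl(N\sqrt{h_j}\bigr).
\]
Put $l:=j+2$.
By \eqref{eq:small} we have $\E(p_l^2)=h_l/N+O(1)=O(1)$, and hence $\|E_l\|_2=O(N\sqrt{h_l})$.
Since $\Pi$ has rank at most $h_j$, the number $\tr(\Pi E_l)$ is at most the sum of the $h_j$ largest eigenvalues of $B_l$.
This sum is at most $Nh_j+\|B_l-NI\|_1$.
We write $E_j=N\Pi+(E_j-N\Pi)$ in \eqref{eq:EE} and use Lemma \ref{lem:trace}. This gives
\[
\E(p_jp_l)\le\sqrt{h_j/h_l}+O\bigl(n^{1-m/2}\sqrt{h_l/h_j}\bigr)+o(1)=o(1),
\]
since $h_l/h_j$ has order $n^2$ and $m\ge5$.
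The left side is $\sum_i\lambda^i_{jl}\eta_i$, a sum of nonnegative terms which includes the term $i=2j+2$.
Hence $\eta_{2j+2}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} (2)]
For $j,l\in J$ put $e_{jl}:=\E(p_jp_l)-\delta_{jl}$, and let $\eta:=\max_{1\le i\le s}\eta_{2i}$.
By Fact \ref{fact:geg}(5) we have $e_{jl}=O(\eta)$ and $\eta=O(e_{ss})$.
The polynomial $\Phi$ vanishes at $\sqrt n\langle\x,\y\rangle$ for distinct $\x,\y\in X$.
So only the diagonal contributes to $\E(\Phi p_j)$, and we obtain
\begin{equation}\label{eq:LP}
\phi_j+\sum_{l\in J}\phi_le_{jl}=\frac cN\,\psi_j\qquad(j\in J).
\end{equation}
If $j<s$, then $\psi_j=o(1)$, and $e_{jl}=o(1)$ by Lemma \ref{lem:eta}.
Therefore $\phi_j=o(1)$ for $j<s$.
Since $\phi_s=\psi_s=1$, the case $j=s$ of \eqref{eq:LP} now reads $e_{ss}=c/N-1+o(\eta)$.
Thus
\begin{equation}\label{eq:a}
\eta=O\bigl(|c/N-1|\bigr).
\end{equation}
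On the other hand, $B_s-cI$ has rank at most $k$ by Lemma \ref{lem:K}.
By \eqref{eq:EE},
\begin{align*}
h_s|N-c|=|\tr(B_s-cI)|&\le\sqrt k\,\|B_s-cI\|_2\\
&\le\sqrt{kh_s}\,\bigl(N\sqrt{e_{ss}}+|N-c|\bigr).
\end{align*}
As $k/h_s=O(n^{-m})$, this gives $|c/N-1|=O(n^{-m/2}\sqrt\eta)$.
Together with \eqref{eq:a}, it shows that $\eta$ and $c/N-1$ are both $O(n^{-m})$.

Returning to \eqref{eq:LP}, we get $\phi_j=\psi_j+O(n^{-m})$ for all $j\in J$.
The polynomials $\Phi$ and $\sum_{j\in J}\psi_jp_j$ thus differ by $O(n^{-m})$ coefficientwise, and both tend to $\He_s/\sqrt{s!}$, which has simple zeros.
Hence their largest zeros, which are $\sqrt n\,\alpha$ and $\sqrt{z(1/n)}$, differ by $O(n^{-m})$.
\end{proof}

For the last part we define
\[
L(u):=\frac{\kappa F(u)}{u^2-\alpha^2}=\sum_{j\in J}\ell_jG_j(u),\qquad \theta_j:=c\,\ell_j-L(1),
\]
where the constant $\kappa\ne0$ is chosen so that $L(\alpha)=1$.
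Then $L(-\alpha)=(-1)^s$, and $L$ vanishes at the other points of $A(X)$.
Since $\ell_s=0$, we have $\theta_s=-L(1)\neq0$.

\begin{lem}\label{lem:eig}
For $j\in J^+$, the number $\theta_j$ is an integer and $|\theta_j|\le N$.
\end{lem}

\begin{proof}
The symmetric matrix
\[
\mathsf A:=\bigl(L(\langle\x,\y\rangle)\bigr)_{\x,\y\in X}-L(1)I
\]
has entries in $\{0,\pm1\}$.
Let $j\in J^+$ and $g\in K_j$.
We apply \eqref{eq:K} with $g'=L(\langle\x,\cdot\rangle)$, and get
\[
(\mathsf Ag)(\x)=c\,\ell_j\,g(\x)-L(1)g(\x)=\theta_jg(\x)\qquad(\x\in X).
\]
By \eqref{eq:K}, restriction to $X$ is injective on $\mathcal K$, and its image has codimension $O(n^{s-m+2})$ in $\R^X$.
So the multiplicity of any real number $\theta$ as an eigenvalue of $\mathsf A$ is
\[
\sum_{l\in J^+,\ \theta_l=\theta}h_l+O(n^{s-m+2}).
\]
The numbers $h_l$ with $l\in J^+$ have distinct orders of magnitude, and all of them exceed the order of the error term.
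Hence, for large $n$, no eigenvalue other than $\theta_j$ has the same multiplicity as $\theta_j$.
Algebraic conjugates have equal multiplicities, so the algebraic integer $\theta_j$ is rational.
It is at most $N$ in absolute value because it is an eigenvalue of $\mathsf A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} (3)]
By Fact \ref{fact:geg}(1), for $j\ge2$ we have
\[
u^2P_j=\gamma_j^+P_{j+2}+\gamma_j^0P_j+\gamma_j^-P_{j-2},\qquad \gamma_j^++\gamma_j^0+\gamma_j^-=1 .
\]
Here $\gamma_j^\pm>0$, and the three coefficients are rational numbers whose denominators divide
\[
\Delta_j:=(n+2j-4)(n+2j-2)(n+2j).
\]
Let $j\in J^+$ with $j<s$.
We compare the coefficients of $G_j$ in $(u^2-\alpha^2)L=\kappa F$ by Fact \ref{fact:geg}(2), and obtain
\[
\gamma_j^+\ell_{j+2}+\gamma_j^0\ell_j+\gamma_j^-\ell_{j-2}-\alpha^2\ell_j=\kappa/c .
\]
Since $\kappa=(1-\alpha^2)L(1)$, this is equivalent to the homogeneous relation
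\begin{equation}\label{eq:rec}
\gamma_j^+\theta_{j+2}+\gamma_j^0\theta_j+\gamma_j^-\theta_{j-2}=\alpha^2\theta_j .
\end{equation}

Put $t_i:=\theta_{s-2i}$.
Since $8r+7\le m$, the numbers $t_0,\dots,t_{4r+2}$ are integers by Lemma \ref{lem:eig}.
No two consecutive ones vanish, for otherwise \eqref{eq:rec} would give $t_0=0$.
In particular one of $t_1,t_2$ is nonzero, and \eqref{eq:rec} shows that $\alpha^2$ is rational.
Let $d$ be its denominator.

Put
\[
\Lambda_1:=\prod_{i=1}^{2r}\Delta_{s-2i},\qquad \Lambda_2:=\prod_{i=2r+2}^{4r+1}\Delta_{s-2i},
\]
and let $d_1,d_2$ be the denominators of $\Lambda_1\alpha^2,\Lambda_2\alpha^2$.
Each linear factor of $\Lambda_1$ differs from each linear factor of $\Lambda_2$ by a nonzero bounded integer, so $\gcd(\Lambda_1,\Lambda_2)=O(1)$.
As $d$ divides both $d_1\Lambda_1$ and $d_2\Lambda_2$, we have $d=O(d_1d_2)$.

For $1\le i\le 2r$, the relation \eqref{eq:rec} gives
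\[
(\Lambda_1\alpha^2)\,t_i\in\Z t_{i-1}+\Z t_i+\Z t_{i+1}.
\]
So if $d_1^{\,q}$ divides $t_{i-1}$, $t_i$ and $t_{i+1}$, then $d_1^{\,q+1}$ divides $t_i$.
By induction on $q$, we see that $d_1^{\,q}$ divides $t_i$ for $q\le i\le2r+1-q$.
Thus $d_1^{\,r}$ divides $t_r$ and $t_{r+1}$.
One of these is nonzero, and hence $d_1^{\,r}\le N$.
The same argument on the range $2r+2\le i\le4r+1$ gives $d_2^{\,r}\le N$.
Therefore $d=O(N^{2/r})=O(n^{2s/r})$.
\end{proof}

\section{Proof of the Diophantine theorem}\label{sec:dioph}

We use the following two classical theorems.

\begin{fact}[Schmidt's subspace theorem, {\cite[Chapter VI]{Schm}}]\label{fact:schmidt}
Let $\mathcal L_1,\dots,\mathcal L_T$ be linearly independent linear forms in $T$ variables with algebraic coefficients, and let $\varepsilon>0$.
Then the nonzero vectors $\mathbf v\in\Z^T$ with
\[
\prod_{i=1}^T|\mathcal L_i(\mathbf v)|<\|\mathbf v\|^{-\varepsilon}
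\]
lie in finitely many proper subspaces of $\Q^T$.
\end{fact}

\begin{fact}[Siegel's theorem, see {\cite[Chapter 7]{Ser}}]\label{fact:siegel}
Let $\mathcal C$ be a smooth, projective, geometrically irreducible curve over $\Q$, and let $f\in\Q(\mathcal C)$ be nonconstant.
If $f$ takes integer values at infinitely many rational points of $\mathcal C$, then $f$ has at most two poles in $\mathcal C(\overline\Q)$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:dioph}]
Suppose that there is a sequence of pairs $(n,\beta)$ with $n\to\infty$ which satisfy the conditions.
We write $\beta=q/d$ with $q\in\Z$ and $0<d\le Cn^K$, and put
\[
\tau:=1/n,\qquad w:=n\beta-z(\tau).
\]
Then $\beta=\tau(z(\tau)+w)$ and $w=O(\tau^m)$.
We first show that infinitely many of the pairs lie on one algebraic curve.

Let $D$ be a large integer, to be fixed below, and put $D':=\lceil KD\rceil$ and $T:=(D'+1)(D+1)$.
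Let $\mathcal V$ be the $T$-dimensional space of the polynomials $U(\tau,\beta)$ with real algebraic coefficients, of degree at most $D'$ in $\tau$ and at most $D$ in $\beta$.
The substitution $\beta=\tau(z(\tau)+w)$ turns each $U\in\mathcal V$ into a polynomial in $w$ whose coefficients are convergent power series in $\tau$ with real algebraic coefficients.

We give the monomial $\tau^aw^b$ the weight $a+mb$, and list all monomials in an order of nondecreasing weights $\omega_1\le\omega_2\le\cdots$.
If $\tau^aw^b$ has weight at most $\omega$, then the square $[a,a+1]\times[b,b+1]$ lies in a fixed triangle of area $(\omega+m+1)^2/(2m)$.
Hence $\omega_i\ge\sqrt{2mi}-m-1$, and
\begin{equation}\label{eq:weights}
\frac1T\sum_{i=1}^T\omega_i\ge\frac23\sqrt{2mT}-m-1\ge\frac23\sqrt{2mK}\,D-m-1 .
\end{equation}
The elements of $\mathcal V$ whose expansions contain none of the first $i-1$ monomials form a subspace of dimension at least $T-i+1$.
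So we can choose a basis $U_1,\dots,U_T$ of $\mathcal V$ with $U_i$ in the $i$-th of these subspaces.
Along our sequence we then have $U_i(1/n,\beta)=O(n^{-\omega_i})$.

Consider the nonzero integer vector
\[
\mathbf v:=\bigl(n^{D'-a}q^{\,b}d^{\,D-b}\bigr)_{0\le a\le D',\ 0\le b\le D}.
\]
Since $\beta$ is bounded, $\|\mathbf v\|=O(n^{2KD+1})$.
The expressions $n^{D'}d^{D}U_i(1/n,\beta)$ are the values at $\mathbf v$ of $T$ fixed, linearly independent linear forms $\mathcal L_i$ with algebraic coefficients.
By \eqref{eq:weights},
\[
\prod_{i=1}^T|\mathcal L_i(\mathbf v)|=O(n^{-T\delta}),\qquad
\delta:=\Bigl(\frac23\sqrt{2mK}-2K\Bigr)D-m-2 .
\]
The hypothesis $m>9K/2$ says that the coefficient of $D$ is positive.
We fix $D$ so that $\delta>0$.
Then Fact \ref{fact:schmidt} applies, and infinitely many of the vectors $\mathbf v$ satisfy one nontrivial linear relation over $\Q$.
This is a nontrivial polynomial relation between $n$ and $\beta$.

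Thus infinitely many of our pairs lie on a plane curve which is irreducible over $\Q$.
Having infinitely many rational points, this curve is geometrically irreducible.
Let $\mathcal C$ be its smooth projective model.
We regard $n$ and $n\beta$ as elements of $\Q(\mathcal C)$, and all but finitely many of the pairs on the curve as rational points of $\mathcal C$.
A subsequence of these points converges in $\mathcal C(\mathbb C)$ to a point $P$.
As $n\to\infty$, the point $P$ is a pole of the function $n$.
By Fact \ref{fact:siegel} this function has at most two poles.
They are permuted by the Galois group of $\Q$, so $P$ is defined over a field of degree at most $2$.
The value of $n\beta$ at $P$ is $\lim n\beta=z(0)$.
Therefore $z(0)$ has degree at most $2$, contrary to the hypothesis.
\end{proof}

\begin{rem}
The term $\sqrt s$ in Theorem \ref{thm:main} comes from balancing two effects of the assumption $|X|\ge M_s(n)-n^{s-m}$.
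It determines $n\alpha^2$ up to $O(n^{-m})$, and it bounds the denominator of $\alpha^2$ by $n^{O(s/m)}$.
By Dirichlet's theorem every real number has rational approximations of this quality when $m^2/s$ is small.
So an argument which uses only parts (2) and (3) of Theorem \ref{thm:rigid} can at best improve the constant $10$.
We do not know whether \eqref{eq:abs} is missed by a constant factor for any $s\ge2$ in all large dimensions.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BD79} E.~Bannai and R.~M.~Damerell, \emph{Tight spherical designs, I}, J. Math. Soc. Japan \textbf{31} (1979), 199--207.

\bibitem{BD80} E.~Bannai and R.~M.~Damerell, \emph{Tight spherical designs, II}, J. London Math. Soc. (2) \textbf{21} (1980), 13--30.

\bibitem{BMV} E.~Bannai, A.~Munemasa and B.~Venkov, \emph{The nonexistence of certain tight spherical designs}, St. Petersburg Math. J. \textbf{16} (2005), 609--625.

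\bibitem{CZ} P.~Corvaja and U.~Zannier, \emph{A subspace theorem approach to integral points on curves}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 267--271.

\bibitem{DGS75} P.~Delsarte, J.~M.~Goethals and J.~J.~Seidel, \emph{Bounds for systems of lines, and Jacobi polynomials}, Philips Res. Rep. \textbf{30} (1975), 91--105.

\bibitem{DGS77} P.~Delsarte, J.~M.~Goethals and J.~J.~Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{DLY} V.~Djaljapayan, Z.-Q.~Liao and W.-H.~Yu, \emph{Completion of equiangular line systems near the Gerzon bound}, arXiv:2612.24102.

\bibitem{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{GN} A.~Glazyrin and H.~Nozaki, \emph{Almost tight spherical $2e$-designs}, arXiv:2611.41200.

\bibitem{GY18} A.~Glazyrin and W.-H.~Yu, \emph{Upper bounds for $s$-distance sets and equiangular lines}, Adv. Math. \textbf{330} (2018), 810--833.

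\bibitem{Koo76} T.~H.~Koornwinder, \emph{A note on the absolute bound for systems of lines}, Indag. Math. \textbf{38} (1976), 152--153.

\bibitem{LRS} D.~G.~Larman, C.~A.~Rogers and J.~J.~Seidel, \emph{On two-distance sets in Euclidean space}, Bull. London Math. Soc. \textbf{9} (1977), 261--267.

\bibitem{LS73} P.~W.~H.~Lemmens and J.~J.~Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{MR} D.~McKinnon and M.~Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. \textbf{200} (2015), 513--583.

\bibitem{NV} G.~Nebe and B.~Venkov, \emph{On tight spherical designs}, St. Petersburg Math. J. \textbf{24} (2013), 485--491.

\bibitem{Noz11} H.~Nozaki, \emph{A generalization of Larman--Rogers--Seidel's theorem}, Discrete Math. \textbf{311} (2011), 792--799.

\bibitem{NS10} H.~Nozaki and M.~Shinohara, \emph{On a generalization of distance sets}, J. Combin. Theory Ser. A \textbf{117} (2010), 810--826.

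\bibitem{OY16} T.~Okuda and W.-H.~Yu, \emph{A new relative bound for equiangular lines and nonexistence of tight spherical designs of harmonic index $4$}, European J. Combin. \textbf{53} (2016), 96--103; arXiv:1409.6995.

\bibitem{Schm} W.~M.~Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem{Sch29} I.~Schur, \emph{Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen, II}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), 370--391.

\bibitem{Sch31} I.~Schur, \emph{Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome}, J. Reine Angew. Math. \textbf{165} (1931), 52--58.

\bibitem{Ser} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Xu} Z.~Xu, \emph{Arithmetic nonexistence conditions for tight spherical $5$-designs}, arXiv:2609.36725.

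\end{thebibliography}

\end{document}
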